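\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\hh}{h}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Quintuple points]{A shorter proof of the good postulation of general
quintuple fat point schemes in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14N05; 14C20; 65D05}
\keywords{polynomial interpolation; fat point; Horace method}

\begin{abstract}
Ballico, Brambilla, Caruso and Sala showed that, in characteristic $0$, general
points of $\PP^3$ of multiplicity at most $5$ have good postulation in every
degree $d\ge 11$. Their proof needs machine computations up to degree $52$. We
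give one short argument, checkable by hand, which deduces all degrees $d\ge22$
from the plane case and from four determinants in degree $13$. For
$11\le d\le21$ we still rely on the published rank computations.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\KK$ of characteristic $0$. An {\em $m$-point} of $\PP^3$
is the subscheme defined by the $m$-th power of the ideal of a point. Its length
is $1,4,10,20,35$ for $m=1,\dots,5$. A union $Y$ of such schemes has
{\em good postulation in degree $d$} if
\[
\hh^0(\I_Y(d))=\max\Big\{0,\binom{d+3}{3}-\deg Y\Big\}.
\]

In the plane, the postulation of general unions is predicted by the
Harbourne--Hirschowitz conjecture, which Yang \cite{Y} proved for multiplicities
up to $7$. For $\PP^3$ there is a conjecture of Laface and Ugaglia \cite{LU}.
Alexander and Hirschowitz \cite{AH} showed that general unions of bounded
multiplicity have good postulation in all large degrees. For multiplicity at most
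$4$ in $\PP^3$ this holds from degree $9$ on, by work of Ballico and Brambilla
\cite{BB} and of Dumnicki \cite{D3}. The next case is the main theorem of
\cite{BBCS}.

\begin{theorem}[Ballico--Brambilla--Caruso--Sala]\label{main}
Every general union of $2$-points, $3$-points, $4$-points and $5$-points of
$\PP^3$ has good postulation in each degree $d\ge11$.
\end{theorem}

The proof in \cite{BBCS}, the only one known to us, has four parts. Degrees
$11$--$21$ are checked by computing ranks. Degrees $22$--$37$ are checked by
machine after merging points into $10$-points. Degrees $38$--$52$ are checked by
machine after merging points into $13$-points, with a separate Horace induction
for unions with few $5$-points. Degrees $d\ge53$ are treated by another Horace
induction. We replace the last three parts by the following statement.

\begin{theorem}\label{high}
Assume that no surface of degree $13$ contains $140$ general $2$-points, or $56$
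general $3$-points, or $28$ general $4$-points, or $16$ general $5$-points. Then
Theorem \ref{main} holds for all $d\ge22$.
\end{theorem}

Each of these four schemes has length $560=\binom{16}{3}$, so the assumption says
that four determinants are nonzero. The outline of the proof is as follows.
\begin{itemize}
\item[a)] A form of degree $d$ is a list of plane forms of degrees
$d,d-1,\dots,0$. One of the four schemes above disposes of the degrees $\le13$.
The other points are cut into plane fat points, which are distributed among the
degrees $d,\dots,14$.
\item[b)] After at most four steps, $18$ of the points have been reduced to
simple points. It is then enough to solve two problems, one with $0$ and one with
$35$ simple points in their place. In both there is room for error.
\item[c)] This room allows us to fill the last degrees only approximately. Four
linear inequalities show that this can be done, whatever the numbers of points of
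each multiplicity are.
\end{itemize}

The layers in a) and the idea of gaining room from simple points come from
\cite{AH}, and both are used in \cite{BB,BBCS}. Taking several successive layers
from one moving point is an idea of Evain \cite{E}. We obtain the degenerations
from weights, in the spirit of \cite{Dr,D1}. What we add is the way the process
ends: it stops at a fixed scheme in degree $13$, and it is controlled by the
inequalities in c).

The simplification is incomplete in one respect. For $11\le d\le21$ we have no
substitute for the direct rank computations of \cite{BBCS,BB,D3}, which include
the four determinants. We quote their outcome as Proposition \ref{ranks}, and we
have not run them again. Nothing else from \cite{BBCS} is assumed. By the timings
reported there, the retained part takes about $39$ hours out of about $102$ days,
and its largest matrix has $2024$ columns instead of $26235$. Our only other
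input is Yang's theorem, which is computer-assisted and is also used in
\cite{BBCS}.

Section \ref{prel} contains the tools, Section \ref{sechigh} proves Theorem
\ref{high}, and Section \ref{seclow} completes the proof of Theorem \ref{main}.
Section \ref{fur} comments on the four determinants.

\section{Preliminaries}\label{prel}

Good postulation of a general union is a statement on the generic rank of a
matrix of polynomials with integer coefficients. So we may take $\KK=\CC$. We
identify forms of degree $t$ with polynomials of degree $\le t$ in affine
coordinates, and we write
\[
c_t=\binom{t+2}{2},\qquad r_+=\max\{r,0\}.
\]

\begin{lemma}\label{plane}
Let $t\ge14$. The plane forms of degree $t$ vanishing on a general union of
points of multiplicity $\le5$, of total length $L$, form a space of dimension
$(c_t-L)_+$.
\end{lemma}

\begin{proof}
Blow up the points and let $m_i$ be their multiplicities. Yang's theorem
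\cite{Y} says that, if all $m_i\le7$ and the dimension is not the expected one,
then there are an effective divisor $D\sim tH-\sum m_iE_i$ and a $(-1)$-curve
$C\sim eH-\sum n_iE_i$ with $D\cdot C\le-2$. Here $e>0$, $n_i\ge0$ and
$\sum n_i=3e-1$, so
\[
-2\ge D\cdot C\ge te-5(3e-1)=(t-15)e+5.
\]
Thus $t=14$ and $e\ge7$. Since $D$ contains $2C$, we get $e=7$ and
$D=2C+\sum b_iE_i$ with $b_i\ge0$. Both inequalities are then equalities. For any
$i$ with $n_i>0$, the first gives $b_i=0$ and the second gives $m_i=5$. Hence
$5=2n_i$, which is absurd.
\end{proof}

The next lemma is a form of the Horace differential lemma (compare
\cite[Lemma 2.3]{AH} and \cite{E}). Let $U_0,\dots,U_n\subset\CC[x_1,x_2]$ be
finite-dimensional spaces, and let $U$ be the space of polynomials
$\sum f_ku^k$ with $f_k\in U_k$. Fix rational numbers $\omega_0,\dots,\omega_n$.
For each $i$ in a finite set, fix a multiplicity $m_i$, a point
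$(p_i,u_i)\in\CC^2\times\CC^*$ and a rational number $a_i$. We call
$\omega_k+ka_i$ the {\em weight} of the index $k$ for $i$.

\begin{lemma}\label{weights}
For each $i$, impose on $U$ one of the following conditions.
\begin{enumerate}
\item[(A)] The sum of the terms $f_ku^k$ of minimal weight has multiplicity
$\ge m_i$ at $(p_i,u_i)$.
\item[(B)] For $0\le j<m_i$, the polynomial $f_{k_j}$ has multiplicity
$\ge m_i-j$ at $p_i$. Here we assume that $m_i\le n+1$ and that the weights for
$i$ are distinct, and $k_0,k_1,\dots$ are the indices in order of increasing
weight.
\end{enumerate}
The resulting space has dimension at least that of the subspace of $U$ vanishing
on general points of $\CC^3$ with multiplicities $m_i$.
\end{lemma}

\begin{proof}
After scaling, all $\omega_k$ and $a_i$ are integers. For $\varepsilon\ne0$,
require $\sum\varepsilon^{\omega_k}f_ku^k$ to have multiplicity $\ge m_i$ at
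$(p_i,\varepsilon^{a_i}u_i)$ for all $i$. The space of solutions $(f_k)$ has
dimension at least the one for general points. The $i$-th requirement says that
\[
G_i=\sum_k\varepsilon^{\omega_k+ka_i}f_ku^k
\]
has multiplicity $\ge m_i$ at $(p_i,u_i)$. Dividing by the lowest power of
$\varepsilon$, we get linear equations which are polynomial in $\varepsilon$ and
reduce to (A) at $\varepsilon=0$.

For (B), apply $\prod_{l<j}(u\partial_u-k_l)$ to $G_i$. This lowers the
multiplicity by at most $j$, kills the terms of indices $k_0,\dots,k_{j-1}$, and
multiplies the term of index $k_j$ by a nonzero integer. Now set $u=u_i$ and
divide by $\varepsilon^{\omega_{k_j}+k_ja_i}$. We get consequences of the $i$-th
requirement which are polynomial in $\varepsilon$ and reduce to (B) at
$\varepsilon=0$. We conclude by semicontinuity of the rank.
\end{proof}

\subsection{The computational input}
The {\em evaluation matrix} of a union of fat points in degree $d$ has one column
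for each monomial of degree $d$ in four variables. For each $m$-point it has
$\binom{m+2}{3}$ rows, which list the partial derivatives of order $m-1$ of the
monomials at that point.

\begin{proposition}[machine computation]\label{ranks}
Let $11\le d\le21$ and $N=\binom{d+3}{3}$. Let $Y$ be a general union of points
of multiplicities $2,\dots,5$, with at most four $2$-points and with smallest
multiplicity $\mu$. If
\[
N-3\le\deg Y\le N-2+\binom{\mu+1}{2},
\]
then the evaluation matrix of $Y$ in degree $d$ has maximal rank.
\end{proposition}

This is a finite list of cases. For each one it suffices to find integer points
at which the matrix has maximal rank modulo a prime. For unions containing a
$5$-point this was done modulo $31991$ in \cite[Theorem 16 and Section 5]{BBCS}.
The other unions are covered by the computations of \cite{BB,D3}.

\section{The proof of Theorem \ref{main} for high degrees}\label{sechigh}

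Here we prove Theorem \ref{high}. Fix $d\ge22$ and a general union $X\cup Z$,
where $Z$ is one of the four schemes of that theorem and $X$ consists of points
of multiplicity $\le5$.

The {\em layers} of an $m$-point are $m$ plane fat points with a common support,
of multiplicities $1,\dots,m$. Their lengths are the first $m$ of the numbers
$1,3,6,10,15$. We distribute the layers of the points of $X$ among the
{\em levels} $t=d,d-1,\dots,14$, in this order. At the start every point is
{\em waiting}. At level $t$ the rules are the following.
\begin{itemize}
\item[-] A waiting $m$-point may keep waiting. It then leaves at level $t$ its
layer of multiplicity $m-(t-14)$, or nothing if this number is not positive.
\item[-] A waiting $m$-point may instead {\em land}, by leaving a layer of
multiplicity greater than $m-(t-14)$. The landing is {\em regular} if this layer
has multiplicity $m$, and {\em irregular} otherwise.
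\item[-] A point which has already landed leaves its largest remaining layer, if
it has one.
\end{itemize}
On reaching level $t$ a point has at most $t-13$ layers, so all layers are used
by the end of level $14$. A point which keeps waiting leaves nothing at the
levels $t\ge19$.

Let $L_t$ be the total length left at level $t$, and let $M_t$ be the value that
$L_t$ takes if no point lands at level $t$. Let $S_t=L_t+\dots+L_{14}$ be the
length still to be distributed on reaching level $t$. We compare these numbers
with $c_t$ and with $C_t=c_t+\dots+c_{14}=\binom{t+3}{3}-560$:
\[
\begin{array}{c|cccccc}
t&19&18&17&16&15&14\\\hline
c_t&210&190&171&153&136&120\\
C_t&980&770&580&409&256&120
\end{array}
\]

For $t\ge18$, the situation on reaching level $t$ defines a space $W_t$. It
consists of the polynomials $F=\sum_{k=0}^tf_k(x_1,x_2)u^k$ of degree $\le t$
such that
\begin{itemize}
\item[-] $F$ vanishes on $Z$ and on the waiting points, taken as general fat
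points of $\CC^3$;
\item[-] each $f_k$ vanishes on the layers which the points already landed are
going to leave at level $t-k$, these points having general supports in $\CC^2$.
\end{itemize}
In particular $\dim W_d=\hh^0(\I_{X\cup Z}(d))$.

\begin{claim}\label{bound}
For every distribution obeying the rules,
\[
\dim W_t\le(c_t-L_t)_++\dim W_{t-1}\quad(t\ge19),\qquad
\dim W_{18}\le\sum_{t=14}^{18}(c_t-L_t)_+.
\]
\end{claim}

\begin{proof}
We use Lemma \ref{weights}, where $U_k$ is the space of polynomials of degree
$\le t-k$ satisfying the conditions imposed on $f_k$ by the points already
landed.

Let $t\ge19$. Take $\omega_0=1$ and $\omega_k=0$ for $k\ge1$. For $Z$ and for the
points which keep waiting, use (A) with $a=0$. These conditions then bear on
$\sum_{k\ge1}f_ku^k$. For an $m$-point which lands with its layer of multiplicity
$m-j$, use (B) with $a=1/(j+\frac12)$. Its order of the indices is
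$1,\dots,j,0,j+1,\dots$, so $f_0$ receives that layer and $f_1,f_2,\dots$ receive
the others in decreasing order. The resulting space is the direct sum of
$uW_{t-1}$ and of a space of polynomials $f_0$. The latter has dimension
$(c_t-L_t)_+$ by Lemma \ref{plane}.

Let $t=18$. First take $\omega_k=|2k-9|$ and use (A), with $a=2$ for the waiting
points and $a=-2$ for $Z$. The waiting points then bear on $\sum_{k\le4}f_ku^k$,
and $Z$ bears on $\sum_{k\ge5}f_ku^k$. The second sum is $u^5$ times a polynomial
of degree $\le13$, so it is zero by the assumption on $Z$.

Now apply Lemma \ref{weights} to $U_0,\dots,U_4$, with $\omega_k=100^{-k}$. For
an $m$-point which lands at level $18-k$ with its layer of multiplicity $m-j$,
use (B) with $a=\omega_k/(j+\frac12)$. For a point which never lands, do the same
with $k=4$ and $j=0$. In both cases $k+j\le4$. The weight of $l$, divided by $a$,
is $l+(j+\frac12)100^{k-l}$. So the order of the indices is
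\[
k+1,\dots,k+j,\quad k,\quad k+j+1,\dots,4,\quad k-1,\dots,0.
\]
Thus $f_l$ receives multiplicity $(m-(4-l))_+$ for $l<k$, the polynomial $f_k$
receives $m-j$, and $f_{k+1},\dots,f_4$ receive the remaining layers in
decreasing order. This is exactly what the rules prescribe, and Lemma \ref{plane}
gives the bound.
\end{proof}

The rest of the proof is arithmetic, apart from one remark on simple points. We
first show that a level can be filled whenever $M_t$ is not too large.

\begin{claim}\label{fill}
Suppose that $S_t\ge C_t-18$, and let $b\ge M_t$ be an integer.
\begin{enumerate}
\item[(i)] If $t\ge19$ and $b\le c_t+34$, we can obtain $L_t=b$ with at most
three irregular landings, at most two of which leave a simple point. We can also
obtain $b-1\le L_t\le b$ with at most two irregular landings.
\item[(ii)] If $15\le t\le18$ and $b\le c_t+4$, we can obtain $b-4\le L_t\le b$
with at most one irregular landing.
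\end{enumerate}
\end{claim}

\begin{proof}
The largest remaining layer of a point carries at least $3/7$ of its remaining
length, and at least $3/5$ if $t=15$. So landing all the waiting points regularly
would give $L_t\ge\frac37S_t$, and $L_{15}\ge\frac35S_{15}$. For $15\le t\le18$
this exceeds $c_t$, by the table. For $t\ge19$ it exceeds $c_t+64$, because
$C_t\ge4c_t$ and $c_t\ge210$.

(i) Land points regularly, in any order, as long as some point can be so landed
without exceeding $b$. At least three points are still waiting, since landing
them all would exceed $b+30$. The missing length $\rho$ is smaller than the
largest layer of each of them, so $\rho\le14$. Now $\rho$ is a sum of at most two
terms from $\{1,3,6,10\}$, except for $5=3+1+1$, $8=6+1+1$ and $14=10+3+1$. Land
one point for each term. For the second assertion, omit the third term.

(ii) Take the waiting points one after another, and raise the multiplicity of the
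layer left by each, one unit at a time, until its landing is regular. Each step
increases $L_t$ by at most $5$. Stop as soon as $L_t\ge b-4$.
\end{proof}

\begin{claim}\label{ineq}
If the levels above $t$ have been filled as in Claim \ref{fill}, then $M_t$
satisfies the corresponding inequality below:
\begin{align}
M_t&\le\tfrac23L_{t+1}+45\qquad(19\le t<d),\label{m19}\\
35M_{18}&\le22L_{19}+S_{18}+1383,\label{m18}\\
14M_{17}&\le8L_{18}+S_{17}+172,\label{m17}\\
27M_{16}&\le13L_{17}+4S_{16}+246,\label{m16}\\
31M_{15}&\le10S_{16}+210.\label{m15}
\end{align}
If level $19$ has at most two irregular landings, $1383$ can be replaced by
$956$.
\end{claim}

\begin{proof}
Attach to each point a triple $(\alpha,\beta,\sigma)$. Here $\alpha$ is the
length it left at level $t+1$, $\beta$ is the length it leaves at level $t$ if no
point lands there, and $\sigma$ is its remaining length on reaching level $t$.
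The sum of these triples is $(L_{t+1},M_t,S_t)$.

If $t\ge19$, then $\beta\le\frac23\alpha$ for all points except those which
landed irregularly at level $t+1$. There are at most three of these, and they
have $\beta\le15$. This proves \eqref{m19}.

For $t\le18$ consider the linear forms
\begin{align*}
\varphi_{18}&=35\beta-22\alpha-\sigma,&
\varphi_{17}&=14\beta-8\alpha-\sigma,\\
\varphi_{16}&=27\beta-13\alpha-4\sigma,&
\varphi_{15}&=31\beta-10\alpha-10\sigma.
\end{align*}
If $\beta=0$, then $\varphi_t\le0$. The triples with $\beta>0$ of the points
which are waiting or have landed regularly are $(6,3,4)$, $(3,1,1)$ and the
following:
\[
\begin{array}{c|l|l}
t&\text{waiting}&\text{landed regularly}\\\hline
18&(0,1,35)&(15,10,20),\ (10,6,10)\\
17&(1,3,34),\ (0,1,20)&(15,10,20),\ (10,6,10)\\
16&(3,6,31),\ (1,3,19),\ (0,1,10)&(15,10,19),\ (10,6,10)\\
15&(6,10,25),\ (3,6,16),\ (1,3,9),\ (0,1,4)&(15,10,16),\ (10,6,9)
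\end{array}
\]
All of them satisfy $\varphi_t\le0$.

A point which lands irregularly at level $\tau$ leaves, from that level on, one
of the following sequences of lengths:
\[
\begin{array}{l|l}
\tau\ge19&(1,15,10,6,3),\ \text{or any sequence listed for }\tau=18\\\hline
\tau=18&(3,15,10,6,1),\ (6,15,10,3,1),\ (10,15,6,3,1),\ (1,10,6,3),\\
&(3,10,6,1),\ (6,10,3,1),\ (1,6,3),\ (3,6,1),\ (1,3)\\\hline
\tau=17&(6,15,10,3),\ (10,15,6,3),\\
&(3,10,6,1),\ (6,10,3,1),\ (1,6,3),\ (3,6,1),\ (1,3)\\\hline
\tau=16&(10,15,6),\ (6,10,3),\ (3,6,1),\ (1,3)
\end{array}
\]
The next table gives the largest value of $\varphi_t$ on such a point, with a
triple attaining it. A dash means that $\varphi_t\le0$. For $\tau>t+4$ we have
$\beta=0$.
\[
\begin{array}{c|r|r|r|r}
t&\tau=t+1&\tau=t+2&\tau=t+3&\tau=t+4\\\hline
18&(1,15,34)\colon469&(15,10,14)\colon\phantom{0}6&-&-\\
17&(3,15,32)\colon154&(15,10,14)\colon\phantom{0}6&-&-\\
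16&(6,15,28)\colon215&(15,10,14)\colon19&(10,6,7)\colon\phantom{0}4&-\\
15&(10,15,21)\colon155&(15,10,13)\colon30&(10,6,7)\colon16&(6,3,3)\colon3
\end{array}
\]
In the first entry the maximum drops to $427$, attained at $(3,15,32)$, if
$\alpha>1$. There are at most three irregular landings at each level $\ge19$, at
most two of them with a simple point, and at most one at each lower level. So for
$t=18,17,16,15$ the sum of $\varphi_t$ over all points is at most, respectively,
\begin{align*}
2\cdot469+427+3\cdot6&=1383,&154+3\cdot6&=172,\\
215+19+3\cdot4&=246,&155+30+16+3\cdot3&=210.
\end{align*}
As $L_{16}+S_{15}=S_{16}$, these are the stated inequalities. With at most two
irregular landings at level $19$, the term $427$ is absent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Let $N=\binom{d+3}{3}\ge2300$. It suffices to prove that $\hh^0(\I_Y(d))=0$ for
every general union $Y$ of points of multiplicity $\le5$, at most three of them
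simple, with
\[
\deg Y=N+\delta,\qquad0\le\delta\le34.
\]
Indeed, a union of larger degree contains such a $Y$. A union of degree less than
$N$ is contained in such a $Y$ with $\delta=0$, obtained by adding double points
and at most three simple points. If that $Y$ imposes independent conditions, so
do its subschemes.

The non-simple points of $Y$ have total length at least $2297>4\cdot560$. So the
points of some multiplicity have total length at least $560$, and $Y=X\cup Z$
with $Z$ one of the four schemes of the statement. Since
$2297-560>17(4+10+20+35)$, the scheme $X$ contains $18$ points of one
multiplicity $m\ge2$. Put $e=d-m+1$, so that $18\le e<d$.

\smallskip\noindent{\em The levels above $e$.}
We have $S_d=C_d+\delta$. At level $d$ we first land the $18$ chosen points
regularly, which is possible as $18\cdot15\le276\le c_d$. We continue as in Claim
\ref{fill}(i) and obtain $L_d=c_d+\delta$. Now
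\[
c_t-\tfrac23c_{t+1}=\tfrac16(t+2)(t-3)
\]
is at least $56$ for $t\ge19$, and at least $69>45+\frac23\cdot34$ for $t=d-1$.
So \eqref{m19} gives
\begin{equation}\label{ok}
M_t\le c_t\qquad\text{if $t=d-1$, or if $t\ge19$ and $L_{t+1}=c_{t+1}$.}
\end{equation}
Hence we can obtain $L_t=c_t$ for all $e<t<d$. Then $S_e=C_e$, and by Claim
\ref{bound} it is enough to show that $W_e=0$.

\smallskip\noindent{\em Changing the number of simple points.}
Each chosen point has only its simple layer left. So these points enter the
definition of $W_e$ only as $18$ general zeros of $f_0$. Let $W(n)$ be the space
obtained on replacing them by $n$ general zeros of $f_0$. Each new general zero
lowers the dimension by one, until $f_0$ vanishes identically on the space.
Therefore
\[
\dim W(n)=\max\{\dim W(0)-n,\ \kappa\},\qquad
\kappa=\dim\{F\in W(0):f_0=0\}.
\]
Thus $W_e=W(18)$ is zero provided that
\[
\dim W(0)\le18\qquad\text{and}\qquad W(35)=0.
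\]

For $n=0$ and $n=35$ we resume the distribution at level $e$, with the chosen
points replaced by $n$ landed points having only a simple layer. Now
$S_e=C_e+n-18$. Claims \ref{bound} and \ref{fill} apply as before. In Claim
\ref{ineq} only the case $t=e$ is affected. The chosen points left length $54$ at
level $e+1$, so their total contribution to $(\alpha,\beta,\sigma)$ becomes
$(54,n,n)$. If $e\ge19$, then \eqref{m19} and \eqref{ok} still hold, because
$n\le\frac23\cdot54$. If $e=18$, then \eqref{m18} holds with
$\varphi_{18}(54,n,n)=34n-1188$ added to its constant.

\smallskip\noindent{\em The case $n=0$.}
By \eqref{ok} we can take $L_t=c_t$ for $20\le t\le e$. If $e\ge19$, we take
$209\le L_{19}\le210$ with at most two irregular landings. Whether $e\ge19$ or
$e=18$, we then have $S_{18}\le753$, and \eqref{m18} holds with the constant
$956$. For $t=18,17,16,15$ in turn, Claim \ref{fill}(ii) gives
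$c_t-4\le L_t\le c_t$. It applies because $S_t\ge C_t-18$ throughout, and because
\eqref{m18}--\eqref{m15} give successively
\begin{align*}
S_{18}&\le753,&M_{18}&\le(22\cdot210+753+956)/35<181,\\
S_{17}&\le567,&M_{17}&\le(8\cdot190+567+172)/14<162,\\
S_{16}&\le400,&M_{16}&\le(13\cdot171+4\cdot400+246)/27<151,\\
S_{15}&\le251,&M_{15}&\le(10\cdot400+210)/31<136.
\end{align*}
Finally $L_{14}\le251-132<c_{14}$. So $L_t\le c_t$ for all $t\le e$, and Claim
\ref{bound} gives
\[
\dim W(0)\le\sum_{t=14}^e(c_t-L_t)=C_e-S_e=18.
\]

\smallskip\noindent{\em The case $n=35$.}
By \eqref{ok} we can take $L_t=c_t$ for $19\le t\le e$. Then $S_{18}=787$, and
\eqref{m18} holds with the constant $1385$. For $t=18,17,16$ in turn, Claim
\ref{fill}(ii) gives $c_t\le L_t\le c_t+4$. It applies because, successively,
\begin{align*}
S_{18}&=787,&M_{18}&\le(22\cdot210+787+1385)/35<195,\\
593\le S_{17}&\le597,&M_{17}&\le(8\cdot194+597+172)/14<166,\\
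418\le S_{16}&\le426,&M_{16}&\le(13\cdot175+4\cdot426+246)/27<157.
\end{align*}
Thus $S_{15}\ge261$. If $M_{15}\le140$, we take $136\le L_{15}\le140$, and then
$L_{14}\ge121$. Otherwise we let no point land at level $15$. Then
$L_{15}=M_{15}>c_{15}$, and \eqref{m15} gives
\[
L_{14}=S_{16}-M_{15}-L_{16}\ge\frac{21\cdot418-210}{31}-157>119.
\]
In both cases $L_t\ge c_t$ for all $t\le e$. So $W(35)=0$ by Claim \ref{bound}.
\end{proof}

\section{The proof of Theorem \ref{main} for low degrees}\label{seclow}

It remains to pass from the finite list of Proposition \ref{ranks} to all unions.
The two reductions below are known. The first is a case of
\cite[Theorem 1]{D2}, and the second is \cite[Lemma 5]{BBCS}. We give short
proofs of both.

\begin{lemma}\label{merge}
Replacing five $2$-points of a general union $Y$ by one general $4$-point
preserves $\deg Y$ and does not decrease $\hh^0(\I_Y(d))$.
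\end{lemma}

\begin{proof}
A cubic form singular at the four coordinate points is
$\sum_i\lambda_i\prod_{j\ne i}x_j$. If it is also singular at $(1:1:1:1)$, then
$\sum_{i\ne j}\lambda_i=0$ for all $j$, so it is zero. Hence five general double
points $q_i\in\CC^3$ impose $20$ independent conditions on the $20$ coefficients
of a polynomial of degree $\le3$.

A polynomial $F$ is singular at the points $\varepsilon q_i$ if and only if
$F(\varepsilon x)$ is singular at the $q_i$. Solving these equations expresses
each coefficient of $F$ of degree $j\le3$ as a combination of those of degree
$\ge4$, with factors in $\varepsilon^{4-j}\CC[\varepsilon]$. At $\varepsilon=0$
we get the equations of a $4$-point at the origin, and semicontinuity applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumption of Theorem \ref{high} consists of four cases of Proposition
\ref{ranks} with $d=13$. So we may assume that $11\le d\le21$. Let
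$N=\binom{d+3}{3}$. If $\deg Y<N-3$, we add double points until
$N-3\le\deg Y\le N$. By Lemma \ref{merge} we may then assume that $Y$ has at most
four $2$-points. If $\deg Y\le N$, Proposition \ref{ranks} applies.

Suppose that $\deg Y>N$. Build $Y$ from the empty scheme by taking its points in
order of non-increasing multiplicity, and raising the multiplicity of each from
$0$ to its final value, one unit at a time.

Each step lowers $\hh^0$, unless $\hh^0$ is already zero. Indeed, let $V$ be a
finite-dimensional space of polynomials on which multiplicity $\ge j$ at a
general point implies multiplicity $\ge j+1$. Then, on $V$, the derivatives of
order $j$ are combinations of those of order $<j$, with rational functions as
coefficients. By differentiation the same holds for all higher derivatives. So an
element of $V$ with multiplicity $\ge j$ at a general point is zero.

Let $Y'$ be the first scheme in the construction with $\deg Y'\ge N-1$, and let
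$\mu$ be the multiplicity of its last point. Then
$\deg Y'\le N-2+\binom{\mu+1}{2}$. If $\mu\ge2$, Proposition \ref{ranks} applies
to $Y'$. If $\mu=1$, it applies to $Y'$ minus its simple point. In both cases
$Y'$ has good postulation. So either $\hh^0(\I_{Y'}(d))=0$, or $\deg Y'=N-1$ and
$\hh^0(\I_{Y'}(d))=1$. In the second case $Y'\ne Y$, and the next step brings
$\hh^0$ to zero. Hence $\hh^0(\I_Y(d))=0$.
\end{proof}

\section{Further remarks}\label{fur}

Three of the four determinants in Theorem \ref{high} involve only multiplicities
$\le4$, and they are covered by \cite[Section 4]{BB}. So for $d\ge22$ the only
fact taken from \cite{BBCS} is that no surface of degree $13$ has $16$ general
quintuple points. We do not know a proof of this by hand.

If $Y$ has no $5$-points, neither does the scheme $Z$ chosen in the proof. Thus
Section \ref{sechigh} also reproves the main theorem of \cite{BB} from the
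degree $13$ computation of that paper, with the bound $d\ge41$ lowered to
$d\ge22$.

\end{document}
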